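\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ric}{Ric}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\bpd}{\bar\partial}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
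\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\title[GLOBAL QUASI--EINSTEIN CR LIFTS]
{Global Quasi--Einstein Lifts of Embeddable Three-Dimensional CR Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32V05, 53B30; Secondary 35H20, 83C15}
\keywords{CR geometry, quasi--Einstein metric, shearfree null congruence,
transversely holomorphic foliation, peak function}

\begin{document}

\begin{abstract}
We prove a global form of the local quasi--Einstein lifting theorems of
Hill, Lewandowski and Nurowski \cite{HLN} and of Ganji \cite{Ganji}.
A compact subset of a closed, embeddable, strictly pseudoconvex CR
three-manifold has a neighbourhood with a quasi--Einstein lift if and
only if it has a neighbourhood foliated by the local fibres of CR
functions that are non-degenerate on the contact planes. The cosmological
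constant is then arbitrary, and we determine when the Petrov type can be
II or D everywhere. In particular, every smooth, star-shaped, strictly
pseudoconvex boundary in $\bC^2$ has a global lift of type II or D for
every cosmological constant. The proof uses rapidly oscillating CR
functions to turn strict subsolutions of the reduced equation into
solutions. We also show that the radiation term cannot be dropped:
a generic polynomial hypersurface has no Einstein lift, even locally.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

The rays of a twisting shearfree null congruence in a four-dimensional
spacetime form, locally, a strictly pseudoconvex CR three-manifold
$(M,D,J)$ \cite{RT}. The lifting problem asks which CR manifolds arise
from spacetimes that satisfy given field equations; see
\cite{Trautman} for a survey.

Represent the CR structure locally by a positive contact form $\lambda$
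and a complex one-form $\mu$ that is complex linear and nonzero on $D$.
A \emph{lift} of an open set $U\subset M$ is a smooth Lorentzian metric
on the product of $U$ with an open interval which, for local fibre
coordinates $r$, has the form
\begin{equation}\label{eq:metric}
 g=2\cP^2\left[\mu\bar\mu+
   \lambda\left(\dd r+\cW\mu+\overline{\cW}\bar\mu+\cH\lambda\right)\right].
\end{equation}
Here $\cP>0$, $\cH$ is real and $\cW$ is complex. The lift is
\emph{quasi--Einstein} if
\begin{equation}\label{eq:qe}
 \Ric(g)=\Lambda g+\Phi\,\lambda\otimes\lambda
\end{equation}
for a constant $\Lambda$ and a real function $\Phi$. It is
\emph{Einstein} if in addition $\Phi\equiv0$.

Hill, Lewandowski and Nurowski \cite[Theorem~2.5]{HLN} constructed local
quasi--Einstein lifts of Petrov type II or D for real-analytic CR
structures. Smooth Sasakian structures were treated locally by Ganji,
Giannotti and Spiro \cite{GGS}. Ganji \cite[Theorem~1.1]{Ganji} then
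obtained local lifts of all smooth, locally embeddable structures. His
proof is a contraction on a small control ball, so it gives a lift only
near a point. The global constructions known to us, such as those of
Ganji, Schmalz and Sykes \cite{GSS}, require a transverse CR symmetry.

This paper decides which compact sets can be lifted, without any
symmetry. An \emph{adapted foliation} of $U$ is a foliation by curves
that are locally the fibres of a CR function $\zeta$ with
$\dd\zeta|_D\ne0$. It is transverse to $D$ and transversely holomorphic.
Its local role is the subject of \cite[Theorem~2.2]{HLN}; compare the
Webster--Weyl structures of Taghavi-Chabert \cite{TC}. The
$(1,0)$-forms modulo $\dd\zeta$ make up a CR line bundle $\cE$, described
in Section~\ref{sec:geometry}.

The curvature reduction of \cite{HLN} leaves a scalar equation for a
positive function, with a critical cubic term and an inverse-cubic term.
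The coefficient of the latter usually changes sign, but it may be
multiplied by any nowhere-zero CR function. The key point is that a
suitable oscillating multiplier acts, on average, as an arbitrary
nonnegative source. Consequently, every strict subsolution is a uniform
limit of solutions. This mechanism is related to Kapitza's averaging and
to Nash's use of oscillations \cite{Nash}. We build the multiplier from
peak functions centred on a separated net, an idea taken from work on
inner functions \cite{Low,RW}. A second construction changes the
foliation so that a strict subsolution exists for every $\Lambda$.

\begin{theorem}\label{thm:main}
Let $M$ be a closed, connected, smooth, strictly pseudoconvex CR
three-manifold that is CR-embeddable in some $\bC^n$. For a compact set
$K\subset M$, the following are equivalent.
\begin{enumerate}
\item[(i)] Some neighbourhood of $K$ has a quasi--Einstein lift for some
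$\Lambda\in\bR$.
\item[(ii)] Some neighbourhood of $K$ carries an adapted foliation.
\item[(iii)] For every $\Lambda\in\bR$, some neighbourhood $U$ of $K$
has a quasi--Einstein lift on $U\times(-\pi,\pi)$ of Petrov type
$\mathrm{II}$ or $\mathrm{D}$ over the complement of a one-dimensional
submanifold of $U$, possibly empty.
\end{enumerate}
The equivalence remains true if the lifts in \textup{(i)} and
\textup{(iii)} are required to have type $\mathrm{II}$ or $\mathrm{D}$ at
every point, and $\cE^{3}$ is required in \textup{(ii)} to have a
nowhere-zero CR section.
\end{theorem}

When $K$ is a point, this gives the theorem of \cite{Ganji}; see
Remark~\ref{rem:local}. When $K=M$, it has the following consequences.

\begin{corollary}\label{cor:examples}
Let $M$ be the boundary of a smooth, bounded, strictly pseudoconvex
domain in $\bC^2$, and suppose that $M$ is transverse to the rays from an
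interior point. Then, for every $\Lambda\in\bR$, there is a
quasi--Einstein lift on $M\times(-\pi,\pi)$ of type $\mathrm{II}$ or
$\mathrm{D}$ at every point. The same holds for every closed Sasakian
three-manifold. On the other hand, some strictly pseudoconvex boundaries
in $\bC^2$ have no global quasi--Einstein lift.
\end{corollary}

It is natural to ask for $\Phi\equiv0$. The obstructions to Einstein
lifts in \cite{LNT,HLN} come from non-embeddability. Our second theorem
gives an obstruction among embedded hypersurfaces.

\begin{theorem}\label{thm:einstein}
There is a nonzero real polynomial $\Pi$ in the Taylor coefficients of
order at most $40$ of a real function $F(z,\bar z,u)$ with the following
property. If the smooth hypersurface $\Im w=F(z,\bar z,\Re w)$ is strictly
pseudoconvex near a point and has an Einstein lift there, with any
$\Lambda$, then $\Pi$ vanishes on the jet of $F$ at that point.
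For all polynomials $F$ of degree at most $40$ outside a proper algebraic
set, no nonempty strictly pseudoconvex open piece of the graph has an
Einstein lift.
\end{theorem}

We make no claim about the sign of $\Phi$ in Theorem~\ref{thm:main}, or
about lifts of entire noncompact manifolds such as those in \cite{GSS}.
Section~\ref{sec:geometry} puts the curvature reduction in global form.
Section~\ref{sec:analysis} solves the scalar equation, and
Section~\ref{sec:foliation} modifies the foliation.
Theorem~\ref{thm:main} and its corollary are proved in
Section~\ref{sec:proof}, and Theorem~\ref{thm:einstein} in
Section~\ref{sec:einstein}.

\section{CR geometry and curvature reduction}\label{sec:geometry}

All CR functions below are smooth. In
Sections~\ref{sec:geometry}--\ref{sec:foliation}, $M$ is as in
Theorem~\ref{thm:main}, except that the purely local
Proposition~\ref{prop:HLN} needs no global hypothesis.

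\subsection{CR structures and adapted foliations}

A CR function $\zeta$ with $\dd\zeta|_D\ne0$ determines a normalised
coframe $(\mu,\bar\mu,\lambda)$ by
\[
 \mu=\dd\zeta,\qquad
 \dd\lambda=\I\mu\wedge\bar\mu+(c\mu+\bar c\bar\mu)\wedge\lambda .
\]
Its dual frame $(\partial,\bpd,\partial_0)$ satisfies
\begin{equation}\label{eq:comm}
 [\partial,\bpd]=-\I\partial_0,\qquad
 [\partial,\partial_0]=-c\,\partial_0,\qquad \partial\bar c=\bpd c.
\end{equation}
Two first integrals of an adapted foliation are related by
$\zeta'=\kappa(\zeta)$, with $\kappa$ holomorphic. Then
\begin{equation}\label{eq:change}
 \partial'=\kappa_\zeta^{-1}\partial,\qquad
 \lambda'=|\kappa_\zeta|^2\lambda,\qquad
 c'=\kappa_\zeta^{-1}\big(c+\kappa_{\zeta\zeta}/\kappa_\zeta\big).
\end{equation}

Let $\cT\subset\bC\otimes T^*M$ be the annihilator of $D^{0,1}$. Its CR
sections are locally the forms $f_1\dd z+f_2\dd w$, where $(z,w)$ is a
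local embedding and $f_1,f_2$ are CR functions. An adapted foliation
gives a CR line subbundle $\cN\subset\cT$, spanned by the forms
$\dd\zeta$. Conversely, let $\cN\subset\cT$ be a CR line subbundle whose
local CR generators $\alpha$ satisfy $\alpha|_D\ne0$. Then
$\alpha\wedge\dd\alpha$ is a section of $\bigwedge^3\cT=0$, and
$\alpha\wedge\bar\alpha\ne0$. By the complex Frobenius theorem
\cite[Section~3.1]{HLN}, $\alpha$ is locally a multiple of some
$\dd\zeta$, so $\cN$ defines an adapted foliation. We put
\begin{equation}\label{eq:E}
 \cE=\cT/\cN\cong\textstyle\bigwedge^2\cT\otimes\cN^{-1}.
\end{equation}
If $(\zeta,\eta)$ is a local embedding, then $\dd\eta$ is a CR frame of
$\cE$, and $(\bpd+\bar c)\partial_0\eta=0$ by \eqref{eq:comm}. Evaluation
on $\partial_0$, followed by conjugation, therefore identifies the CR
sections of $\cE^3$ with the families of local functions $m$ such that
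\begin{equation}\label{eq:m}
 \partial m+3cm=0,\qquad m'=|\kappa_\zeta|^{-6}m .
\end{equation}

We use two standard facts. First, $\bpd_b$ has closed range on $M$
\cite{Kohn86}. By \cite{Kohn85} and Sobolev embedding, the Szeg\H{o}
projection $S$ sends each smooth function $f$ to a CR function with
\begin{equation}\label{eq:kohn}
 \|f-Sf\|_{C^j}\le C_j\|\bpd_bf\|_{C^{j+2}},\qquad j\ge0.
\end{equation}
Second, let $z$ be a local CR function with $z(y)=0$ and
$\dd z|_D\ne0$. Complete it to an embedding, and change the second
coordinate by linear and quadratic holomorphic terms. This gives a local
CR function $w=u+\I v$, vanishing at $y$, such that
\begin{equation}\label{eq:normal}
 v=|z|^2+u^2+O(|z|^3+|u|^3),\qquad
 \partial w=2\I\bar z+O(|z|^2+u^2),
\end{equation}
where $\partial z=1$. By compactness, such coordinates exist at every
$y\in M$ on a ball of fixed radius, with uniform bounds on all
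derivatives.

\subsection{Curvature reduction}

For a positive function $p$, put $a=c+2\partial\log p$ and
\begin{equation}\label{eq:L}
 \cL p=\big[\partial\bpd+\bpd\partial+\bar c\,\partial+c\bpd
       +\tfrac12|c|^2+\tfrac32\bpd c\big]p .
\end{equation}
Given also $m$ and $\Lambda$, define for $|r|<\pi$
\begin{equation}\label{eq:coeff}
\begin{aligned}
 \cP&=p/\cos(r/2),\qquad \cW=\I a(1+\e^{-\I r}),\\
 \cH&=2\Re\big(mp^{-4}\e^{2\I r}+Q\e^{\I r}\big)+Q_0,\\
 Q&=(3m+\bar m)p^{-4}+\tfrac23\Lambda p^2-\bpd\partial\log p-\bpd c,\\
 Q_0&=3(m+\bar m)p^{-4}+2\Lambda p^2
      -(\partial\bpd+\bpd\partial)\log p-2\bpd c.
\end{aligned}
\end{equation}

\begin{proposition}[{\cite[Section~3]{HLN}}]\label{prop:HLN}
Suppose that $\partial m+3cm=0$ and
\begin{equation}\label{eq:scalar}
 \cL p=(m+\bar m)p^{-3}+\tfrac23\Lambda p^3 .
\end{equation}
Then the metric \eqref{eq:metric} with coefficients \eqref{eq:coeff}
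satisfies \eqref{eq:qe}, and its Weyl scalars satisfy
\[
 \Psi_0=\Psi_1=0,\qquad \Psi_2=\tfrac12(1+\e^{\I r})^3mp^{-6}.
\]
In particular, it has type $\mathrm{II}$ or $\mathrm{D}$ exactly where
$m\ne0$. Conversely, every quasi--Einstein lift has this form near each
point, for a suitable CR function $\zeta$ and fibre coordinate $r$.
\end{proposition}

These are the formulae of \cite[Proposition~2.5]{Ganji} and
\cite[Theorem~1]{ZF}, rewritten by means of \eqref{eq:comm}. In the
converse, $\zeta$ is the function constructed in
\cite[Section~3.1]{HLN}, for which the auxiliary unknown $t$ of that
paper vanishes.

\begin{lemma}\label{lem:glue}
Let $U\subset M$ be open.
\begin{enumerate}
\item[(a)] Suppose that $U$ carries an adapted foliation, that $m$
satisfies \eqref{eq:m}, and that $p>0$ solves \eqref{eq:scalar} in each
chart, with $p'=|\kappa_\zeta|^{-1}p$. Then the local metrics define a
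quasi--Einstein lift on $U\times(-\pi,\pi)$.
\item[(b)] Every quasi--Einstein lift of $U$ determines an adapted
foliation of $U$ and a CR section of $\cE^3$. The section is nonzero
exactly where the type is $\mathrm{II}$ or $\mathrm{D}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:change}, the tensors $p^2\mu\bar\mu$, $p^2\lambda$ and
$a\mu$ do not depend on the chart. Both $\partial\bpd$ and
$\bpd\partial$ annihilate $\log|\kappa_\zeta|$, and
$\bpd'c'=|\kappa_\zeta|^{-2}\bpd c$. Hence $Q\lambda$, $Q_0\lambda$ and
$mp^{-4}\lambda$ are also invariant, and so is $g$.

(b) Work locally in the form of Proposition~\ref{prop:HLN}. Put
$e_2=\cP^{-1}(\bpd-\overline{\cW}\partial_r)$ and
$\Gamma(X)=g(\nabla_X\partial_r,e_2)$. Twice this expression is the sum
of the Lie derivative of $g$ along $\partial_r$ and
$\dd(\cP^2\lambda)$, evaluated on $(X,e_2)$. On $\bar e_2$ it gives
$\tan(r/2)+\I$, and on $e_2$ and $\partial_r$ it gives zero. On
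$\cP^{-1}(\partial_0-\cH\partial_r)$ it gives
$\partial_r\overline{\cW}+\overline{\cW}\tan(r/2)-\bar a=0$. Thus
\[
 \Gamma=\tfrac12\big(\tan(r/2)+\I\big)\cP\,\dd\zeta .
\]
The lift determines $\partial_r$ up to a real factor. It determines
$e_2$ up to a complex factor and the addition of a multiple of
$\partial_r$. These changes multiply $\Gamma$ by a nonzero function and
$\Gamma(\bar e_2)$ by a real one. So the line spanned by $\dd\zeta$ and
the function $r$ are intrinsic. The same is then true of
$p^2\mu\bar\mu$, which is read off from $g|_{\partial_r^\perp}$, and of
$mp^{-6}$, which is read off from $\Psi_2$. The line, $p^2\mu\bar\mu$
and $mp^{-6}$ are locally constant along the connected fibres. They
descend to $U$ and give an adapted foliation and a solution of
\eqref{eq:m}.
\end{proof}

\subsection{The global scalar equation}

Fix a positive contact form $\theta$ on $M$. All integrals over $M$ are
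taken with respect to $\theta\wedge\dd\theta$. In a chart write
$\theta=p_0^2\lambda$ and $a_0=c+2\partial\log p_0$, and put
\[
 \Delta=p_0^{-2}\big[\partial\bpd+\bpd\partial+\bar a_0\partial+a_0\bpd\big],
 \qquad
 \langle\nabla f,\nabla h\rangle
   =p_0^{-2}(\partial f\,\bpd h+\bpd f\,\partial h).
\]
Then $\Delta$ is the sub-Laplacian of $\theta$, with
$\int h\Delta f=-\int\langle\nabla f,\nabla h\rangle$. Expansion of
\eqref{eq:L} gives
\begin{equation}\label{eq:V}
 V:=p_0^{-3}\cL p_0
 =p_0^{-2}\big[\tfrac12|a_0|^2+(\partial\bpd+\bpd\partial)\log p_0
      +\tfrac32\bpd c\big].
\end{equation}
By \eqref{eq:change}, this real function depends only on $\theta$ and the
adapted foliation. Moreover, $\cL(p_0q)=p_0^3(\Delta q+Vq)$.

Let $m_0$ satisfy \eqref{eq:m}, and put $\omega=2\bar m_0p_0^{-6}$, which
is independent of the chart. For a CR function $f$, the choice
$\bar m=\e^f\bar m_0$ again satisfies \eqref{eq:m}. With $p=p_0q$,
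equation \eqref{eq:scalar} becomes
\begin{equation}\label{eq:global}
 \Delta q+N(q)=\Re(\e^f\omega)\,q^{-3},\qquad
 N(q)=Vq-\tfrac23\Lambda q^3 .
\end{equation}

\section{Global semilinear solvability for contact operators}
\label{sec:analysis}

In this section $V$ is any smooth real function on $M$, and $\omega$ is
any smooth complex function whose zero set has measure zero.
A \emph{strict subsolution} is a smooth function $q_0>0$ with
$\Delta q_0+N(q_0)>0$ on $M$.

Choose finitely many real sections $X_i$ of $D$ such that
$\langle\nabla f,\nabla h\rangle=\sum X_if\,X_ih$. Let $S^2$ be the
Folland--Stein space of functions with two horizontal derivatives in
$L^{16}$. Let $\cX$ be the Banach space of real functions $Y$ for which
$Y$ and all $X_iY$ lie in the ordinary H\"older space $C^{1/8}$.
We recall the following facts from \cite{FS,RS}. For a smooth potential
$b$, the operator $\Delta+b:S^2\to L^{16}$ is Fredholm of index zero and
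has smooth kernel. The $S^2$ norm controls the $C^{1/4}$ norms of $Y$
and $X_iY$, so $S^2\subset\cX$ is compact. Functions with
$Y,X_iY\in L^2$ embed compactly in $L^2$. Finally, a continuous positive
solution of any of the semilinear equations below is smooth, by
\cite[Lemma~3.1]{Ganji}.

The first lemma turns a strict subsolution into a non-degenerate
solution of an averaged equation.

\begin{lemma}\label{lem:averaged}
Let $q_0$ be a strict subsolution. There are a smooth function $Y_0>0$,
arbitrarily close to $q_0$ in $C^0$, and a smooth function $\beta\ge0$,
vanishing near $\{\omega=0\}$, such that
\begin{equation}\label{eq:averaged}
 \Delta Y_0+N(Y_0)=3\beta Y_0^{-7}
\end{equation}
and $A=\Delta+N'(Y_0)+21\beta Y_0^{-8}$ is invertible.
\end{lemma}

\begin{proof}
Let $\tau$ be a Morse function on $M$. At almost every point of
$\{\nabla\tau=0\}$ the differentials of the functions $X_i\tau$ vanish,
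and the bracket condition then gives $\dd\tau=0$. Hence
$\nabla\tau\ne0$ almost everywhere. For $t\in\bC$ put
$q_t=q_0\e^{t\tau}$ and
\[
 A_t=\Delta+8V+7q_t^{-1}\Delta q_t-\tfrac{20}{3}\Lambda q_t^2 .
\]
This is an entire family of Fredholm operators of index zero. For
$t=\I s$ with $s$ real, the real part of its potential is at most
$C-7s^2|\nabla\tau|^2$. An element $h$ of the kernel with
$\|h\|_{L^2}=1$ therefore satisfies
\[
 \int|\nabla h|^2+7s^2\int|\nabla\tau|^2|h|^2\le C.
\]
If such elements existed for arbitrarily large $s$, a subsequence would
converge in $L^2$ to a unit vector vanishing almost everywhere. So some
$A_t$ is invertible. By the analytic Fredholm theorem, $A_t$ is
invertible outside a discrete set.

Choose a small real $t$ outside this set. Then
$\beta_t=\frac13q_t^7(\Delta q_t+N(q_t))$ is positive, and $A_t$ is the
linearisation at $q_t$ of $Y\mapsto\Delta Y+N(Y)-3\beta_tY^{-7}$.
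Multiply $\beta_t$ by a smooth cut-off that vanishes near
$\{\omega=0\}$ and is close to $1$ in $L^{16}$, and call the result
$\beta$. The implicit function theorem in $S^2$ gives a solution $Y_0$
of \eqref{eq:averaged} near $q_t$, with invertible linearisation.
\end{proof}

From now on $k$ is a large parameter, $\ell=\log k$, and constants do not
depend on $k$. A family of real functions $\nu_k$ is \emph{negligible}
if
\[
 \|\nu_k\|_\infty\le C\ell^{C},\qquad
 \Big|\int\nu_k\psi\Big|\le Ck^{-1/3}\|\psi\|_{C^1}
 \quad\text{for all }\psi\in C^1(M).
\]

\begin{lemma}\label{lem:negligible}
If $A$ is as above and $\nu_k$ is negligible, then
$\|A^{-1}(h\nu_k)\|_{\cX}\to0$, uniformly for $h$ in bounded subsets of
$C^{1/8}$.
\end{lemma}

\begin{proof}
Mollifying $\psi$ at scale $k^{-1/3}$ gives
$|\int\nu_k\psi|\le C\ell^Ck^{-1/24}\|\psi\|_{C^{1/8}}$.
Put $Y=A^{-1}(h\nu_k)$. The $C^{1/4}$ norms of $Y$ and $X_iY$, and the
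supremum of $|\Delta Y|$, are $O(\ell^C)$. For bounded $\psi$,
self-adjointness gives $\int Y\psi=\int\nu_k\,hA^{-1}\psi$, and
$\|hA^{-1}\psi\|_{C^{1/8}}\le C\|\psi\|_\infty$. Hence
$\|Y\|_{L^1}$ and $\int|\nabla Y|^2=-\int Y\Delta Y$ are both
$O(\ell^Ck^{-1/24})$. Interpolation with the $C^{1/4}$ bounds proves the
claim.
\end{proof}

The next lemma constructs the oscillating multiplier.

\begin{lemma}\label{lem:oscillation}
Let $\beta\ge0$ be smooth and vanish near $\{\omega=0\}$. For large $k$
there are a CR function $f_k$ and a smooth real function $G_k$ on $M$
such that $\|G_k\|_\infty\le Ck^{-1/2}\ell^4$ and the families
\[
 X_iG_k,\qquad |\nabla G_k|^2-\beta,\qquad
 \Re(\e^{f_k}\omega)-\Delta G_k
\]
are negligible.
\end{lemma}

\begin{proof}
\emph{Step 1: the building blocks.}
Fix a Riemannian metric, put $d=\ell k^{-1/2}$, and choose a maximal
$4d$-separated set $\{y_j\}$. Its Voronoi cells $\Omega_j$ partition $M$,
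with $B(y_j,2d)\subset\Omega_j\subset B(y_j,4d)$. Choose cut-offs
$\chi_j$ supported in $B(y_j,2d)$ and equal to $1$ on $B(y_j,d)$, whose
derivatives of order $n$ are $O(d^{-n})$. In coordinates
\eqref{eq:normal} centred at $y_j$, put $\varphi_j=-\I w$. Then
\[
 \Re\varphi_j\asymp|z|^2+u^2,\qquad
 \partial\varphi_j=2\bar z+O(|z|^2+u^2),\qquad
 \Delta\varphi_j(y_j)=2p_0^{-2}.
\]
Thus $b_j=\omega/\Delta\varphi_j$ has uniformly bounded derivatives on
$\Omega_j$. On the support of $\dd\chi_j$, the function
$\e^{-k\varphi_j}$ and its derivatives are $O(k^{-\infty})$, since
$kd^2=\ell^2$.

Let $t_*=\log(k^{3/2}\ell^4)$, so that $t_*\le2\ell$. For a number
$t_j\in[0,t_*]$, to be chosen, put
\[
 E_j=k^{-1}\big(\exp(t_j\e^{-k\varphi_j})-1\big),\qquad
 H_j=-k^{-2}\sum_{n\ge1}\frac{t_j^n\e^{-nk\varphi_j}}{n\cdot n!},
\]
and let $G^{(j)}=\chi_j\Re(b_jH_j)$. The function $H_j$ is holomorphic
in $\varphi_j$, with derivative $E_j$. Since $\varphi_j$ is CR, we have
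$\langle\nabla\varphi_j,\nabla\varphi_j\rangle=0$, and so
\begin{equation}\label{eq:H}
 \nabla H_j=E_j\nabla\varphi_j,\qquad \Delta H_j=E_j\Delta\varphi_j .
\end{equation}
On $\Omega_j$ we have $|\nabla\varphi_j|\le Cd$ and
\begin{equation}\label{eq:bounds}
 |E_j|\le k^{-1}\e^{t_j}\le k^{1/2}\ell^4,\qquad
 |H_j|\le k^{-2}\e^{t_j}\le k^{-1/2}\ell^4 .
\end{equation}
Both $E_j$ and $H_j$ are $O(k^{-\infty})$ on the support of $\dd\chi_j$.
In particular, $|\nabla H_j|$ and $|\nabla G^{(j)}|$ are $O(\ell^5)$.

\emph{Step 2: the amplitudes.}
We claim that $t_j$ can be chosen so that
\begin{equation}\label{eq:energy}
 \int_{\Omega_j}|\nabla G^{(j)}|^2=\int_{\Omega_j}\beta .
\end{equation}
The left side is continuous in $t_j$ and vanishes at $t_j=0$. We may
therefore assume that $\Omega_j$ meets the support of $\beta$. Then
$|b_j|$ is bounded below on $\Omega_j$, uniformly in $j$ and $k$.

Take $t_j=t_*$. For a small fixed $\gamma>0$, put
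$\rho=\gamma(k\ell)^{-1/2}$ and consider the set on which
\[
 \rho\le|z|\le2\rho,\qquad |u|\le\rho,\qquad
 \operatorname{dist}(ku,2\pi\mathbb Z)\le\gamma/\ell .
\]
It lies in $B(y_j,d)$. Since $k\rho\to\infty$, its measure is at least a
constant multiple of $\rho^3/\ell$. On this set
$|\e^{-k\varphi_j}-1|\le1/(2\ell)$, provided $\gamma$ is small. Hence
$|E_j|\ge k^{-1}(\e^{t_*-1}-1)$ there, and also
$|\partial\varphi_j|\ge\rho$. Now
\[
 2\partial G^{(j)}=b_jE_j\,\partial\varphi_j+O(|H_j|),
\]
because $\partial\overline{H_j}=0$. By \eqref{eq:bounds},
$|\nabla G^{(j)}|$ is at least a constant multiple of $\ell^{7/2}$ on
the set. The left side of \eqref{eq:energy} is thus at least a constant
multiple of $k^{-3/2}\ell^{9/2}$. The right side is
$O(d^3)=O(k^{-3/2}\ell^3)$. The intermediate value theorem proves the
claim.

\emph{Step 3: the estimates.}
Put
\[
 G_k=\sum_jG^{(j)},\qquad
 \tilde f_k=-\log k+\sum_jt_j\chi_j\e^{-k\varphi_j},\qquad
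 f_k=S\tilde f_k .
\]
The terms in each sum have disjoint supports. The bound on $G_k$ follows
from \eqref{eq:bounds}, and integration by parts shows that $X_iG_k$ is
negligible. The function $|\nabla G_k|^2-\beta$ is $O(\ell^{10})$ and has
mean zero on each cell. The cells have diameter at most $8d$, so this
function is negligible too.

Since $\bpd_b\tilde f_k$ is $O(k^{-\infty})$ in $C^2$, estimate
\eqref{eq:kohn} gives $f_k=\tilde f_k+O(k^{-\infty})$. Therefore
\[
 \e^{f_k}=k^{-1}+\sum_j\chi_jE_j+O(k^{-\infty}).
\]
By \eqref{eq:H},
$\Delta(b_jH_j)=\omega E_j+2\langle\nabla b_j,\nabla H_j\rangle
+H_j\Delta b_j$. It follows that
\[
 \Delta G_k-\Re(\e^{f_k}\omega)
 =2\sum_j\chi_j\Re\langle\nabla b_j,\nabla H_j\rangle+O(k^{-1/2}\ell^4).
\]
The sum is $O(\ell^5)$. When it is tested against $\psi$, we move the
derivative off $H_j$ and obtain the bound
$Ck^{-1/2}\ell^4\|\psi\|_{C^1}$. So the last family is negligible.
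\end{proof}

\begin{theorem}\label{thm:semilinear}
Let $q_0$ be a strict subsolution and let $\delta>0$. There are a CR
function $f$ and a smooth function $q>0$ on $M$ that satisfy
\eqref{eq:global} and $|q-q_0|<\delta$.
\end{theorem}

\begin{proof}
Take $Y_0,\beta,A$ from Lemma~\ref{lem:averaged}, with
$|Y_0-q_0|<\delta/2$, and take $f_k,G_k$ from
Lemma~\ref{lem:oscillation}. Write $B_k=\Re(\e^{f_k}\omega)$. We look for
a solution
\[
 q=(Y^4+4G_k)^{1/4},\qquad
 Y\in\mathcal B=\{\|Y-Y_0\|_{\cX}\le\rho\},
\]
where $\rho$ is small and $k$ is large. For $Y\in S^2$, the identity
$q^3\Delta q=\Delta(q^4/4)-3q^2|\nabla q|^2$ shows that
\eqref{eq:global} is equivalent to
\[
 Y^3\Delta Y=B_k-\Delta G_k+3q^{-4}|Y^3\nabla Y+\nabla G_k|^2
      -3Y^2|\nabla Y|^2-q^3N(q).
\]
Replacing $q$ by $Y$ on the right causes an error that is
$O(k^{-1/2}\ell^C)$, uniformly on $\mathcal B$. After division by $Y^3$,
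the equation reads
\begin{multline*}
 \Delta Y+N(Y)-3\beta Y^{-7}
 =Y^{-3}(B_k-\Delta G_k)+6Y^{-4}\sum_iX_iY\,X_iG_k\\
  +3Y^{-7}\big(|\nabla G_k|^2-\beta\big)+R_k(Y).
\end{multline*}
Here $R_k:\mathcal B\to L^\infty$ is continuous and tends uniformly to
zero. Denote the right side by $\mathcal F_k(Y)$. By
\eqref{eq:averaged}, the left side is $A(Y-Y_0)-\mathcal O(Y)$, where
$\mathcal O:\mathcal B\to L^\infty$ is continuous and
$\|\mathcal O(Y)\|_\infty\le C\rho^2$. We must find a fixed point of
\[
 T_k(Y)=Y_0+A^{-1}\big(\mathcal O(Y)+\mathcal F_k(Y)\big).
\]
The factors $Y^{-3}$, $Y^{-4}X_iY$ and $Y^{-7}$ are bounded in $C^{1/8}$
on $\mathcal B$. Lemma~\ref{lem:negligible} therefore gives
\[
 \|T_k(Y)-Y_0\|_{\cX}\le C\rho^2+o(1)\qquad(k\to\infty),
\]
uniformly on $\mathcal B$. Fix $\rho<\delta/4$ with $C\rho\le1/2$, and
then take $k$ large. The map $T_k$ sends $\mathcal B$ continuously into
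itself. Its image is bounded in $S^2$, and so is relatively compact in
$\cX$. Schauder's theorem gives a fixed point $Y\in S^2$. The
corresponding $q$ is a positive continuous solution of
\eqref{eq:global} with $|q-q_0|<\delta$, and hence is smooth.
\end{proof}

\section{Modification of the foliation}\label{sec:foliation}

For $\Lambda<0$, large constants are strict subsolutions. To cover every
$\Lambda$, we arrange that the quadratic form
\[
 \cQ(\psi)=\int\big(V\psi^2-|\nabla\psi|^2\big)
\]
takes a positive value. With $p=p_0\psi$, this form equals
$\int p\,\cL p\;\lambda\wedge\dd\lambda$. Whether it takes a positive
value is therefore independent of $\theta$. We begin with a model.

\begin{lemma}\label{lem:model}
On the hypersurface $v=|z|^2$, the CR function $\zeta=z\e^{-\I w}$
defines an adapted foliation for which $\cQ$ is positive on some smooth
compactly supported function.
\end{lemma}

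\begin{proof}
We have $|\zeta|^2=v\e^{2v}$. Thus $(\zeta,u)$ are global coordinates,
and the hypersurface is a graph $v=F(|\zeta|^2)$ in the
$(\zeta,w)$-space. Put $\sigma=\partial_\zeta\partial_{\bar\zeta}v$ and
$t=\log|\zeta|^2$. Then $v_t=v/(1+2v)$, and
\[
 \sigma=\e^{-t}v_{tt}=\frac{\e^{-2v}}{(1+2v)^3},\qquad
 (\log\sigma)_t=-\frac{2v}{1+2v}-\frac{6v}{(1+2v)^2}.
\]
In particular, $(\log\sigma)_{tt}$ is integrable over $\bR$, with
integral $-1$. As in \cite{GSS}, we have $c=-\partial_\zeta\log\sigma$.
Choosing $p_0=\sigma^{1/2}$ in \eqref{eq:V} gives $a_0=0$ and
$V=-(\log\sigma)_{\zeta\bar\zeta}/(2\sigma)$.

Take $\psi=\psi_1(t)\chi(u/T)$, where $\chi\ne0$ is a cut-off, and where
$\psi_1=1$ for $t\le T_1$, $\psi_1=0$ for $t\ge2T_1$ and
$|\psi_1'|\le2/T_1$. As $T\to\infty$, the quotient $\cQ(\psi)/T$ tends to
a positive multiple of
\[
 \int_{\bR}\big(-\tfrac12(\log\sigma)_{tt}\,\psi_1^2-2(\psi_1')^2\big)\dd t .
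\]
This integral tends to $1/2$ as $T_1\to\infty$.
\end{proof}

\begin{proposition}\label{prop:modify}
If $M$ carries an adapted foliation, then it carries another one, with an
isomorphic CR line bundle $\cE$, for which $\cQ$ takes a positive value.
\end{proposition}

\begin{proof}
Fix $x_0\in M$ and a first integral $z$ of the given foliation with
$z(x_0)=0$. Choose $w$ as in \eqref{eq:normal}, and put
$\varrho=(|z|^2+|u|)^{1/2}$.

By \cite{HL} and \cite[Theorem~8.1]{Lempert}, $M$ bounds a strictly
pseudoconvex domain in a complex surface. A slightly larger domain is a
proper modification of a Stein space, and the modification is
biholomorphic near $M$ \cite{Grauert}. Apply Cartan's Theorem~A to the
direct image of the tangent sheaf. This gives a holomorphic vector
field, defined near all of $M$, on which $\dd z$ does not vanish at
$x_0$. Multiply it by a global CR function that vanishes at $x_0$ and
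has suitable differential on $D$. We obtain a global CR section $Z$ of
the dual of $\cT$ with
\[
 \dd z(Z)=z+O(\varrho^2).
\]

Let $\chi$ be a cut-off equal to $1$ near $x_0$, on whose support
$v\ge(|z|^2+u^2)/2$. Fix $R\ge2$. For small $\eps>0$ put
\[
 \Xi=R\eps^2-\I w,\qquad \tilde h=-\chi R^2\eps^2/\Xi,\qquad
 h=S\tilde h .
\]
By \eqref{eq:kohn}, $h-\tilde h$ is $O(\eps^2)$ in every $C^j$ norm.
Consider the CR bundle map
\[
 \cN\longrightarrow\cT,\qquad
 \alpha\longmapsto\alpha'=\alpha+\alpha(Z)\,\dd h .
\]
We claim that $\alpha'|_D\ne0$ for $\alpha\ne0$, if $\eps$ is small.
Outside the set $\{\chi=1\}$ this is clear, since $\dd h=O(\eps^2)$
there. On that set take $\alpha=\dd z$. By \eqref{eq:normal},
\[
 \alpha'(\partial)=1+\frac{s}{\Xi^2}
    +O\Big(\frac{\eps^2\varrho^3}{|\Xi|^2}\Big)+O(\eps^2),\qquad
 s=2R^2\eps^2|z|^2 .
\]
Both errors are $O(\eps)$, because $\eps^2+\varrho^2\le C|\Xi|$.
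If $|\Xi|^2\ge2s$, then $|1+s/\Xi^2|\ge1/2$. Suppose instead that
$|\Xi|^2<2s$. From $\Re\Xi\ge R\eps^2+|z|^2/2$ we get
$s\le R(\Re\Xi)^2$, and so
\[
 \Big|1+\frac{s}{\Xi^2}\Big|
 =\frac{|\Xi+\I\sqrt s|\,|\Xi-\I\sqrt s|}{|\Xi|^2}
 \ge\frac{\Re\Xi}{|\Xi|}\ge(2R)^{-1/2}.
\]
This proves the claim. The image of the map is thus a CR line subbundle
isomorphic to $\cN$. It defines an adapted foliation, and by
\eqref{eq:E} the bundle $\cE$ is unchanged up to isomorphism.

Now pull back by the dilation $(z,u)\mapsto(\eps z,\eps^2u)$, and let
$\eps\to0$. The CR structure converges to that of $v=|z|^2$, and
$\eps^{-2}\theta$ converges to a contact form for it. Moreover,
\[
 \eps^{-1}\alpha'\longrightarrow\dd z-\I z(1-\I w/R)^{-2}\dd w .
\]
All these limits hold in $C^\infty$ on compact sets. As $R\to\infty$,
the last form converges in the same sense to
$\dd z-\I z\,\dd w=\e^{\I w}\dd(z\e^{-\I w})$.

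Under such convergence, local first integrals can be chosen to converge
smoothly: use flow boxes for the leaves and isothermal coordinates on a
transverse disc. By \eqref{eq:V}, the potentials $V$ then converge
uniformly on compact sets. The test function of Lemma~\ref{lem:model}
therefore gives a positive value of $\cQ$ if we first take $R$ large and
then $\eps$ small.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In both versions, (iii) implies (i) trivially, and (i) implies (ii) by
Lemma~\ref{lem:glue}(b). Assume (ii) on a neighbourhood $U_0$ of $K$, and
fix $\Lambda\in\bR$. If $K=M$, first replace the foliation by that of
Proposition~\ref{prop:modify}.

We begin by choosing $m_0$. In the second version, use the given
nowhere-zero CR section of $\cE^3$. In the first, let
$\eta_1,\dots,\eta_n$ be the components of a CR embedding of $M$. The
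sections of $\cE$ induced by the $\dd\eta_i$ have no common zero. By
Sard's theorem, almost every linear combination of them vanishes
transversally, on a one-dimensional submanifold. Use the cube of such a
combination. In both versions we obtain functions $V$ and $\omega$ on
$U_0$, and the zero set of $\omega$ has measure zero.

If $K=M$, put $U=M$. Otherwise choose a neighbourhood $U\Subset U_0$ of
$K$ with $\overline U\ne M$. Extend $V|_U$ smoothly to $M$, making it so
large on a ball outside $\overline U$ that $\cQ$ takes a positive value.
Extend $\omega|_U$ as $\chi\omega+(1-\chi)\gamma$, where $\chi$ is a
cut-off supported in $U_0$ and equal to $1$ on $U$. For all but
countably many constants $\gamma$, the zero set of this extension has
measure zero.

In either case, the largest eigenvalue $\Lambda_1$ of $\Delta+V$ on $M$
is positive. It has a smooth nonnegative eigenfunction $\psi$, which is
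positive by the strong maximum principle \cite{Bony}. For small $s>0$,
\[
 \Delta(s\psi)+N(s\psi)
 =s\psi\big(\Lambda_1-\tfrac23\Lambda s^2\psi^2\big)>0 .
\]
Theorem~\ref{thm:semilinear} now gives a solution $(f,q)$ of
\eqref{eq:global}. On $U$, the functions $p=p_0q$ and
$m=\e^{\bar f}m_0$ satisfy the hypotheses of Lemma~\ref{lem:glue}(a).
The resulting lift has type II or D wherever $m_0\ne0$. This proves
(iii) in both versions.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Take the interior point as the origin. No complex line through the
origin is tangent to $M$, so the functions $w/z$ and $z/w$ define an
adapted foliation. The forms $\dd z/z$ and $\dd w/w$ agree modulo $\cN$
and define a nowhere-zero CR section of $\cE$.

A closed Sasakian manifold is embeddable \cite{MY}. Its Reeb field $T$
admits local embeddings $(\zeta,\eta)$ with $T\zeta=0$ and $T\eta=1$.
The Reeb foliation is therefore adapted, and the forms $\dd\eta$ define
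a nowhere-zero CR section of $\cE$. In both cases
Theorem~\ref{thm:main} applies with $K=M$.

For the last assertion, take a smoothly bounded planar domain with two
holes. Let $\phi$ solve $\phi_{w\bar w}=1$ there, with zero boundary
values. The domain $\{|z|^2+\phi(w)<0\}$ is smooth and strictly
pseudoconvex. Its boundary is the connected sum of two copies of
$S^1\times S^2$. By the classification of Brunella and Ghys
\cite{Brunella,Ghys}, a closed oriented three-manifold with a
transversely holomorphic flow is Seifert fibred or is a torus bundle
over the circle. No such manifold has a free fundamental group of rank
two. So this boundary has no adapted foliation, and hence no global
quasi--Einstein lift.
\end{proof}

\begin{remark}\label{rem:local}
By \eqref{eq:normal}, every locally embeddable, strictly pseudoconvex
germ $(M,x_0)$ is equivalent to a germ of a closed strictly convex
hypersurface. Theorem~\ref{thm:main} therefore contains the local
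existence theorem of \cite{Ganji}. The estimate $|p-p_*|\le\delta$ stated
there follows as well. Choose $q_0>0$ with $p_0q_0=p_*$ at $x_0$ and
$\Delta q_0(x_0)$ large. Increase $V$ away from $x_0$ until $q_0$ is a
strict subsolution on the whole hypersurface. Then apply
Theorem~\ref{thm:semilinear} and restrict to a small neighbourhood of
$x_0$.
\end{remark}

\section{An obstruction to Einstein lifts}\label{sec:einstein}

We use the formula for the remaining Ricci component given by Zhang and
Finley \cite[Theorem~1 and eq.~(15)]{ZF}. A metric as in
Proposition~\ref{prop:HLN} is Einstein if and only if
\begin{equation}\label{eq:R33}
 (\partial+2c)\big[p^2\partial\bar I-2\Lambda\bar a\,p^4\big]
   +2\I p\,\partial_0(mp^{-3})=0,
\end{equation}
where $I=\partial(c+\partial\log p)+(c+\partial\log p)^2$.
The idea is that solutions depend only on functions of two variables,
whereas hypersurfaces depend on a function of three.

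\begin{proof}[Proof of Theorem~\ref{thm:einstein}]
Suppose that the graph has an Einstein lift near $x_0$, and write it as
in Proposition~\ref{prop:HLN}, with $\zeta=x+\I y$ vanishing at $x_0$.
Choose a real function $\tau$ with $\partial_0\tau=p$. By adding an affine
function of $x,y$, arrange that $\tau$ and $\dd\tau|_D$ vanish at $x_0$.
In the coordinates $(x,y,\tau)$,
\[
 \partial=\partial_\zeta-L\partial_\tau,\qquad
 \partial_0=p\,\partial_\tau,\qquad L(x_0)=0,
\]
for a complex function $L$. The commutators \eqref{eq:comm} give
\[
 p=\I(\bpd L-\partial\bar L),\qquad c+\partial\log p=-L_\tau .
\]
Thus $p$ has order one in $L$, $c$ has order two, and
$\bar I=-\bpd\bar L_\tau+\bar L_\tau^2$. Equation \eqref{eq:R33} and the
equation for $m$ take the form
\begin{equation}\label{eq:system}
 \partial^2\bpd\,\partial_\tau\bar L=R_1,\qquad \partial m=R_2 .
\end{equation}
Here $R_1$ depends on $\Lambda$, the $3$-jet of $L$ and the $1$-jet of
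$m$, while $R_2$ depends on $m$ and the $2$-jet of $L$. Both are fixed
rational functions of the real and imaginary parts of these quantities,
with powers of $p$ as denominators.

Pass to the coordinates $(s,y,\tau)$, where $s=x+\tau$. At $x_0$ we have
$\partial s=\bpd s=\frac12$, and $\partial_0s=p$. So \eqref{eq:system}
can be solved rationally for $\partial_s^4L$ and $\partial_sm$. Give a
derivative of order $j$ the weight $j$ for $L$ and the weight $j+2$ for
$m$. Each solved equation, and each of its derivatives, expresses its
left side through terms of lower weight, or of equal weight with fewer
$s$-derivatives. By induction, the $40$-jet of $L$ at $x_0$ is a fixed
rational function of $\Lambda$ and of the $40$-jets of
\[
 L,\quad\partial_sL,\quad\partial_s^2L,\quad\partial_s^3L,\quad m
\]
restricted to the surface $s=0$.

The ambient coordinates satisfy $\bpd z=\bpd w=0$, and these equations
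can be solved for $\partial_sz$ and $\partial_sw$. So the $40$-jets of
$z$ and $w$ at $x_0$ are rational in the previous data and the $40$-jets
of $z|_{s=0}$ and $w|_{s=0}$. Since $(z,\Re w)$ is a coordinate system
and $\Im w=F(z,\bar z,\Re w)$, the $40$-jet of $F$ is a fixed rational
function of the same data. None of the denominators used vanishes at the
data of an actual lift.

The data consist of $\Lambda$ and the $40$-jets of seven complex
functions of two real variables. They make up
\[
 1+14\binom{42}{2}=12055
\]
real parameters. The $40$-jet of $F$ has $\binom{43}{3}=12341$ real
components. Any $12341$ rational functions of $12055$ variables are
algebraically dependent, and a nonzero relation among them is the
required polynomial $\Pi$.

Finally, let $F$ be a polynomial of degree at most $40$ on whose jet at
the origin $\Pi$ does not vanish. The value of $\Pi$ on the jet of $F$ at
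a variable point is a nonzero polynomial function of that point. It
cannot vanish on a nonempty open set. Hence no nonempty strictly
pseudoconvex open piece of the graph has an Einstein lift.
\end{proof}

\end{document}
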